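\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfGamma}{\boldsymbol{\Gamma}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\calA}{\mathcal{A}}
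\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\ETF}{\operatorname{ETF}}
\newcommand{\EITFF}{\operatorname{EITFF}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
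\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Harmonic Grassmannian codes\\ for a positive proportion of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equi-isoclinic tight fusion frame (EITFF) is a packing of subspaces that is optimal for the spectral distance.
Fickus, Iverson, Jasper and Mixon used Gauss sums to build harmonic EITFFs of $Q$ planes in $\bbC^{Q-1}$ and in $\bbC^Q$ for suitable prime powers $Q$, and the first family was recently extended to every odd number of planes.
We show that such packings are far more plentiful.
There is a constant $c>0$ such that, for every sufficiently large integer $N$, a harmonic EITFF of $N$ planes in $\bbC^D$ exists for every even $D$ with $\abs{D-N}\leq cN$, and also for $D=N$.
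Consequently, in every large dimension $d$, an equiangular tight frame of $N$ vectors in $\bbH^d$ exists for all $N$ in an interval of length proportional to $d$.
The proof starts from a chirp, which is an approximate solution, and perturbs it at random in a third coordinate.
This gives the derivative of the defining equations a right inverse that is bounded in the supremum norm independently of $N$.
\end{abstract}

\section{Introduction}

Fix integers $N>1$ and $1\leq R\leq D\leq NR$, and suppose that $\bfPhi_1,\dotsc,\bfPhi_N$ are complex $D\times R$ matrices, each with orthonormal columns.
Their \textit{block coherence} obeys the Welch bound~\cite{DhillonHST08,CalderbankTX15}:
\begin{equation*}
\max_{k_1\neq k_2}\norm{\bfPhi_{k_1}^*\bfPhi_{k_2}^{}}_\op
\geq\bigl[\tfrac{NR-D}{D(N-1)}\bigr]^{\frac12}.
\end{equation*}
The bound is attained exactly when $\sum_k\bfPhi_k^{}\bfPhi_k^*$ is a multiple of the identity and the matrices $\bfPhi_{k_1}^*\bfPhi_{k_2}^{}$ with $k_1\neq k_2$ are unitaries scaled by one common constant.
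The $N$ column spaces are then called an \textit{equi-isoclinic tight fusion frame}, or $\EITFF(D,N,R)$.
They form an optimal code in the Grassmannian for both the spectral and the chordal distance, and they are of use in block compressed sensing~\cite{EldarKB10}.
When $R=1$ they amount to an \textit{equiangular tight frame} $\ETF(D,N)$.

The problem of deciding which $\EITFF(D,N,R)$ exist is largely open; see~\cite{BrinkleyFJM26} for recent references.
Our subject is the case $R=2$.
Here, examples come from direct sums of complex ETFs~\cite{FickusM16,Glazyrin26}, from quaternionic ETFs~\cite{Hoggar77,Waldron20}, and from complex conference matrices~\cite{EtTaoui18,BlokhuisBE18,FickusIJM22}.
Fickus, Iverson, Jasper and Mixon~\cite{FickusIJM23} developed the theory of \textit{harmonic} EITFFs, which are orbits of a finite abelian group.
With Gauss sums, they obtained a harmonic $\EITFF(Q-1,Q,2)$ for each odd prime power $Q$ and a harmonic $\EITFF(Q,Q,2)$ for each prime power $Q\geq4$.
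Fallon and Iverson~\cite{FallonI26} recently deduced from a theorem of Benoist~\cite{Benoist24}, which rests on Floer homology, that an $\EITFF(N-1,N,2)$ exists for every odd $N\geq3$.
As far as we know, these results together reach a set of pairs $(D,N)$ of density zero, and the existence of an $\EITFF(N,N,2)$ has remained open for almost all odd $N$.
There was reason to expect more.
Cohn, Kumar and Minton~\cite{CohnKM16} proved by computer that, for several small $d$, a quaternionic $\ETF(d,N)$ exists for a whole interval of $N$.
Their parameter count predicts such an interval for every large $d$, but they left this unproved.

In this paper, we prove that there is a constant $c>0$ such that, for every sufficiently large $N$, a harmonic $\EITFF(D,N,2)$ exists whenever
\begin{equation*}
(1-c)N\leq D\leq(1+c)N\ \text{ and $D$ is even},
\qquad\text{or}\qquad D=N;
\end{equation*}
see Theorem~\ref{thm.main}.
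For large $N$, this removes all arithmetic hypotheses from the $\EITFF(Q,Q,2)$ of~\cite{FickusIJM23}, and it widens the range $\abs{D-N}\leq1$ of~\cite{FickusIJM23,FallonI26} to one that is linear in $N$.
Since necessarily $D\leq2N$, a positive proportion of all parameters is realized.
Section~2 collects notation and known facts.
In Section~3 we show that, for certain orthogonal matrices $\bfU$, one can prescribe the magnitudes of the entries of both $w$ and $\bfU w$, provided that these entries may lie in $\bbR^3$ (Theorem~\ref{thm.magnitudes}).
In Section~4 we apply this to discrete sine and cosine transforms to obtain our EITFFs; the hypotheses are verified in Appendix~A.
In Section~5 we deduce that quaternionic ETFs exist on intervals of linear length in all large dimensions (Corollary~\ref{cor.quaternionic}).

\section{Preliminaries}

We write $\rme(u):=\exp(2\pi\rmi u)$ and $u^+:=\max\set{u,0}$.
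The Euclidean norm is $\abs{\cdot}$, we identify $\bbC$ with $\bbR^2$, and $\pi_t$ is the ($1$-Lipschitz) nearest-point map onto the ball $\abs{u}\leq t$.
Products and functions of vectors are taken entrywise.

\subsection{Harmonic equi-isoclinic tight fusion frames}

We recall the construction of~\cite[Section~3]{FickusIJM23} in the case we need.
Let $\set{\bfP_x}_{x\in\bbZ_N}$ be $2\times2$ orthogonal projections whose ranks sum to $D>0$, and put $\bfM_k:=\sum_x\rme(-\frac{kx}N)\bfP_x$.
They are \textit{difference projections} if $\bfM_0=\frac D2\bfI$ and $\bfM_k^*\bfM_k^{}$ is the same multiple of $\bfI$ for all $k\neq0$ in $\bbZ_N$.
Define maps from $\bbC^2$ to the $D$-dimensional space $\bigoplus_x\bfP_x\bbC^2$ by
$\bfPhi_ku:=(\frac2D)^{\frac12}(\rme(\frac{kx}N)\bfP_xu)_{x\in\bbZ_N}$.
Then
\begin{equation}
\label{eq.cross Gram}
\bfPhi_{k_1}^*\bfPhi_{k_2}^{}=\tfrac2D\bfM_{k_1-k_2},
\qquad
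\sum_{k\in\bbZ_N}\bfPhi_k^{}\bfPhi_k^*=\tfrac{2N}D\bfI,
\end{equation}
so difference projections yield a harmonic $\EITFF(D,N,2)$.
If $D<2N$, then $\set{\bfI-\bfP_x}_{x\in\bbZ_N}$ are also difference projections, and they yield the \textit{Naimark complement}, a harmonic $\EITFF(2N-D,N,2)$.

\subsection{The graph of an orthogonal matrix}

Let $\calI$ be the disjoint union of two $n$-element sets $\calI_1$ and $\calI_2$, and let $\bfU$ be a real orthogonal $\calI_2\times\calI_1$ matrix.
The restrictions of $y:\calI\to\bbR^d$ to these two \textit{halves} are denoted $y_1$ and $y_2$.
Put
\begin{equation*}
\calW^d:=\set{y:\calI\to\bbR^d\ :\ y_2=\bfU y_1},
\qquad
\calW:=\calW^1.
\end{equation*}
Whatever the index set of a vector $y$, we use the normalization
\begin{equation*}
\norm{y}_p:=\Bigl(\tfrac1n\sum_i\abs{y(i)}^p\Bigr)^{\frac1p},
\qquad
\norm{y}_\infty:=\max_i\abs{y(i)},
\qquad
\ip{f}{y}:=\tfrac1n\sum_if(i)\cdot y(i),
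\end{equation*}
and $\dist_p$ is the distance in $\norm{\cdot}_p$.
On $\calI$ we thus have $\norm{y}_1\leq\sqrt2\norm{y}_2\leq2\norm{y}_\infty$, and
\begin{equation}
\label{eq.distance to graph}
\dist_2(y,\calW^d)=\tfrac1{\sqrt2}\norm{y_2-\bfU y_1}_2.
\end{equation}
The space $\calW^d$ is its own annihilator for the form $[f,y]:=\ip{f_1}{y_1}-\ip{f_2}{y_2}$.
By duality,
\begin{equation}
\label{eq.duality}
\dist_\infty(f,\calW^d)=\max_{y\in\calW^d,\ \norm{y}_1\leq1}[f,y],
\qquad
\dist_1(f,\calW^d)=\max_{h\in\calW^d,\ \norm{h}_\infty\leq1}[f,h].
\end{equation}

\subsection{Probability and discrepancy}

The letter $C$ denotes a positive absolute constant that may change from line to line.
An event holds \textit{with high probability} if its probability tends to $1$ as $n\to\infty$ with all other parameters fixed.
A \textit{noise vector} $\omega$ consists of $n$ independent copies of a fixed mean-zero real random variable with $\bbP(\abs{\omega(i)}>t)\leq2\exp(-t^2/2)$ for all $t>0$.
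This tail bound holds if $\abs{\omega(i)}$ is at most $1$, or at most the modulus of a standard Gaussian.
By the law of large numbers, $\norm{\omega}_2\leq\norm{\omega}_8\leq C$ with high probability.
For fixed $f$, Hoeffding's inequality~\cite[Chapter~2]{Vershynin18} gives
\begin{equation}
\label{eq.Hoeffding}
\bbP(\abs{\ip{\omega}{f}}>u)\leq2\exp\bigl(-\tfrac{nu^2}{C\norm{f}_2^2}\bigr).
\end{equation}

We also use Spencer's theorem~\cite{Spencer85}, in the rounding form that follows from it by~\cite{LovaszSV86}.
If $m\leq M$ and $\bfB$ is an $M\times m$ matrix with entries in $[-1,1]$, then for every $u\in[0,1]^m$ there is $u'\in\set{0,1}^m$ with
\begin{equation}
\label{eq.Spencer}
\norm{\bfB(u'-u)}_\infty\leq C\sqrt{m\log(2M/m)}.
\end{equation}

\section{Prescribing magnitudes in two orthonormal bases}

In this section we look for $w\in\calW^3$ whose entries have given magnitudes.
We assume that $\calW^2$ nearly contains a unimodular vector, and that this vector is nondegenerate in a weak sense.

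\begin{definition}
\label{def.admissible}
A sequence of orthogonal matrices $\bfU$ as in Section~2.2, with sizes $n\to\infty$, is \textit{admissible} if there are unimodular vectors $z:\calI\to\bbC$ such that the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
The entries of $\bfU$ have modulus at most $2/\sqrt n$, and $\norm{\bfU\circ\bfU-\frac1n\bfJ}_\op\to0$.
Here $\bfU\circ\bfU$ is the entrywise square and $\bfJ$ is the all-ones matrix.
\item
$\dist_\infty(z,\calW^2)\to0$.
\item
For each $\alpha>0$ there is $\beta>0$ such that, for large $n$, we have $\dist_2(\lambda z,\calW^2)\geq\beta\norm{\lambda}_2$ for all $\lambda$ in some subspace of $\bbR^\calI$ of codimension at most $\alpha n$.
\end{enumerate}
A set $\calS\subseteq\calI$ is \textit{$\tau$-thin} if $\norm{y\bfone_\calS}_1\leq\tau\norm{y}_1$ for all $y\in\calW^3$.
\end{definition}

Subsets of $\tau$-thin sets are $\tau$-thin.
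By (i), adding one point to a $\tau$-thin set gives a $(\tau+2/\sqrt n)$-thin set.

\begin{theorem}
\label{thm.magnitudes}
For every admissible sequence there is $\tau>0$ such that the following holds for all large $n$.
Let $\calS\subseteq\calI$ be $\tau$-thin, and let $b:\calI\to[0,4]$ satisfy
\begin{equation*}
\sum_{i\in\calI_1}b(i)=\sum_{i\in\calI_2}b(i),
\qquad
\abs{b(i)-1}\leq\tau\quad\forall\,i\notin\calS.
\end{equation*}
Then there is $w\in\calW^3$ with $\abs{w(i)}^2=b(i)$ for all $i\in\calI$.
\end{theorem}

As in~\cite{CohnKM16}, we pass from an approximate solution to an exact one by a Newton-type iteration.
For $\tau$ to be independent of $n$, the derivative of $w\mapsto\abs{w}^2$ needs a right inverse that is uniformly bounded in $\norm{\cdot}_\infty$.
By~\eqref{eq.duality}, this asks that $\lambda w$ be far from $\calW^3$ in $\norm{\cdot}_1$ whenever $\lambda\in\bbR^\calI$ is far from constant.
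At $w=(z,0)$ the obstructions are the members of
\begin{equation*}
\calL_\eta:=\set{\lambda\in\bbR^\calI\ :\ \norm{\lambda}_1\leq1,\ \dist_1(\lambda z,\calW^2)\leq\eta},
\qquad 0<\eta\leq1.
\end{equation*}
We show that this set is so small that one random third coordinate removes all of them at once.
Large and moderate entries of $\lambda$ are treated separately, as in the study of smallest singular values of random matrices~\cite{LitvakPRT05}.
For the large entries we use Maurey's empirical method~\cite{Pisier81}, in the spirit of its application to Fourier matrices in~\cite{RudelsonV08}.

\begin{lemma}
\label{lem.Maurey}
Let $d\leq3$, and let $\bfB$ be a real matrix with $n$ rows, at most $2n$ columns, and entries of modulus at most $2/\sqrt n$.
Let $\calY_a$ be the set of $\bbR^d$-valued vectors $y=\bfB f$ with $\norm{f}_1\leq a$ and $\norm{y}_1\leq5$.
Let $\omega$ be a noise vector.
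\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
Fix $L\geq1$.
Let $\varphi_1,\dotsc,\varphi_n:\bbR^d\to\bbR$ be nonrandom $2$-Lipschitz functions that vanish for $\abs{u}\leq L$, and write $\varphi(y):=(\varphi_i(y(i)))_{i=1}^n$.
With high probability, $\abs{\ip{\omega}{\varphi(y)}}\leq CL^{-1/10}$ for all $y\in\calY_5$.
\item
Let $d=1$.
For each $\delta>0$ there is $a>0$ such that, with high probability, $\abs{\ip{\omega}{y^+}}\leq\delta$ for all $y\in\calY_a$.
\end{enumerate}
\end{lemma}

Taking $\bfB=\bfU^\rmT$ or $\bfB=\bfU$, we may apply (a) to either half of those $y\in\calW^d$ with $\norm{y}_1\leq5$.

\begin{proof}
An \textit{atom} is $\pm2an$ times a column of $\bfB$ times a standard basis vector of $\bbR^d$.
There are at most $12n$ atoms, their entries have norm at most $4a\sqrt n$, and every $y\in\calY_a$ is a convex combination of them.
For $1\leq M\leq n$, let $\tilde y$ be the average of $M$ independent atoms drawn according to this combination.
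Then $\tilde y$ lies in the set $\calA_M$ of all averages of $M$ atoms, and
\begin{equation}
\label{eq.Maurey}
\bbE\abs{\tilde y(i)-y(i)}^4\leq Ca^4(\tfrac nM)^2,
\qquad
\log\#(\calA_M)\leq\log\tbinom{12n+M}{M}\leq CM\log\tfrac{2n}M.
\end{equation}

For (a), note that $\norm{y}_\infty\leq10\sqrt n$ on $\calY_5$.
Thus $\varphi(y)=\sum_t\varphi^t(y)$, where $t$ runs over those of $L,2L,4L,\dotsc$ that are at most $10\sqrt n$, and
$\varphi^t_i(u):=\varphi_i(\pi_{2t}u)-\varphi_i(\pi_tu)$.
Each $\varphi_i^t$ is $4$-Lipschitz, vanishes for $\abs{u}\leq t$, and satisfies $\abs{\varphi_i^t(u)}\leq2\min\set{t,\abs{u}}$.

Fix $t$ and take $M=\lceil nt^{-5/4}\rceil$, which is at most $2nt^{-5/4}$ for large $n$.
We use~\eqref{eq.Maurey} to bound $\bbE\abs{\varphi_i^t(\tilde y(i))-\varphi_i^t(y(i))}$.
For the at most $10n/t$ indices with $\abs{y(i)}>t/2$, it is at most $Ct^{5/8}$.
For the others, it is at most $2t\,\bbP(\abs{\tilde y(i)-y(i)}>t/2)\leq Ct^{-1/2}$.
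So each $y\in\calY_5$ has some $\tilde y\in\calA_M$ with
\begin{equation}
\label{eq.level approximation}
\norm{\varphi^t(y)-\varphi^t(\tilde y)}_1\leq Ct^{-3/8},
\qquad\text{and hence}\qquad
\norm{\varphi^t(\tilde y)}_2^2\leq2t\norm{\varphi^t(\tilde y)}_1\leq Ct.
\end{equation}
Moreover, $\log\#(\calA_M)\leq Cnt^{-5/4}\log(2t)\leq Cnt^{-6/5}$.
Apply~\eqref{eq.Hoeffding} with $u$ a large constant times $t^{-1/10}$, and take a union bound.
Except with probability $2\exp(-nt^{-6/5})\leq2\exp(-n^{2/5}/16)$, every $\tilde y\in\calA_M$ that obeys the second bound in~\eqref{eq.level approximation} has $\abs{\ip{\omega}{\varphi^t(\tilde y)}}\leq Ct^{-1/10}$.
With high probability this holds for all $O(\log n)$ values of $t$, and $\norm{\omega}_8\leq C$.
H\"older's inequality then gives
\begin{equation*}
\abs{\ip{\omega}{\varphi^t(y)-\varphi^t(\tilde y)}}
\leq\norm{\omega}_8\,(Ct^{-3/8})^{7/8}(4t)^{1/8}
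\leq Ct^{-1/10}.
\end{equation*}
Summing over $t$ proves (a).

For (b), write $y^+=(\pi_Ly)^++(y-L)^+$.
By (a), we can fix $L$ so that the second term contributes at most $\delta/3$.
Take $a\leq1$ and $M=\lceil an\rceil$.
By~\eqref{eq.Maurey}, each $y\in\calY_a$ has some $\tilde y\in\calA_M$ with $\norm{y-\tilde y}_2\leq C\sqrt a$, and $\log\#(\calA_M)\leq Can\log\frac2a$.
If $a$ is small enough in terms of $\delta$ and $L$, then replacing $y$ with $\tilde y$ in the first term costs at most $C\sqrt a\norm{\omega}_2\leq\delta/3$, and~\eqref{eq.Hoeffding} gives $\abs{\ip{\omega}{(\pi_L\tilde y)^+}}\leq\delta/3$ for all $\tilde y\in\calA_M$, both with high probability.
\end{proof}

For the rest of this section, fix an admissible sequence.
The moderate entries of the members of $\calL_\eta$ are controlled by Definition~\ref{def.admissible}(iii).

\begin{lemma}
\label{lem.net}
Let $L\geq1$ and $\delta>0$.
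If $\eta$ is small enough, then for large $n$ there is a set $\calN\subseteq[-L,L]^\calI$ with $\#(\calN)\leq\exp(\delta n)$ such that $\dist_2(\pi_L\lambda,\calN)\leq\delta$ for all $\lambda\in\calL_\eta$.
\end{lemma}

\begin{proof}
Let $\alpha\in(0,1)$, take $\beta$ from Definition~\ref{def.admissible}(iii), and let $\eta\leq\alpha^2\beta/2$.
For $\calT\subseteq\calI$ with $\#(\calT)\leq2\alpha n$, consider the real-linear map that sends $\lambda\in\bbR^\calI$ to the component of $\lambda z$ orthogonal to $\calW^2+\bbC^\calT$.
It differs from the map for $\calT=\emptyset$ by one of rank at most $4\alpha n$, so at most $5\alpha n$ of its singular values are less than $\beta$.
Let $\Lambda_\calT$ be the span of the corresponding right singular vectors.

Given $\lambda\in\calL_\eta$, write $\lambda z=y+r$ with $y\in\calW^2$ and $\norm{r}_1\leq\eta$.
Let $\calT$ be the set of $i$ with $\abs{\lambda(i)}>1/\alpha$ or $\abs{r(i)}>\eta/\alpha$, so that $\#(\calT)\leq2\alpha n$.
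Then $\lambda':=\lambda\bfone_{\calI\setminus\calT}$ satisfies $\norm{\lambda'}_2\leq\alpha^{-1/2}$ and
\begin{equation*}
\dist_2(\lambda',\Lambda_\calT)\leq\tfrac1\beta\dist_2(\lambda'z,\calW^2+\bbC^\calT)\leq\tfrac{\sqrt2\eta}{\alpha\beta}\leq\alpha,
\qquad
\norm{\pi_L\lambda-\pi_L\lambda'}_2\leq L\sqrt{2\alpha}.
\end{equation*}
The ball of radius $\alpha^{-1/2}$ in $\Lambda_\calT$ has an $\alpha$-net with at most $(3\alpha^{-3/2})^{5\alpha n}$ points, and there are at most $(3/\alpha)^{2\alpha n}$ sets $\calT$.
Let $\calN$ be the image under $\pi_L$ of the union of these nets.
Then $\dist_2(\pi_L\lambda,\calN)\leq2\alpha+L\sqrt{2\alpha}$, and both claims hold once $\alpha$ is small.
\end{proof}

We now choose the third coordinate.
It is essential that the constant $c_0$ below does not depend on the accuracy $\nu$.

\begin{lemma}
\label{lem.third}
There is an absolute constant $c_0\in(0,1]$ with the following property.
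For each $\nu\in(0,1]$ there are $K\geq1$, $\theta\in[0,1]$ and $\eta\in(0,1]$ such that, for large $n$, some $g\in[-K,K]^\calI$ satisfies:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\dist_\infty(g,\calW)\leq\nu/K$;
\item $\abs{[\lambda,g^2-\theta\bfone]}\leq\nu$ for all $\lambda\in\calL_\eta$;
\item $\dist_1(\lambda g,\calW)\geq c_0$ for all $\lambda\in\calL_\eta$ with $\dist_1(\lambda,\bbR\bfone)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\calW$ be such that $\xi_1$ is a standard Gaussian vector.
Then $\xi_2=\bfU\xi_1$ is one as well.
The halves are dependent, but we only apply Lemma~\ref{lem.Maurey} to one half at a time.
Put $g:=\pi_K\xi$ and $\theta:=\bbE\,g(i)^2$.
We show that (a)--(c) hold with high probability.
The constants $L_0$, $\gamma$, $\alpha$ and $c_0$ below are absolute and are chosen in that order.
After them we choose $K$, then $\delta_0$, and finally $\eta$.

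\smallskip
\textit{Step 1: proof of (a).}
Let $y\in\calW$ with $\norm{y}_1\leq1$.
Since $[\xi,y]=0$, Lemma~\ref{lem.Maurey}(a) with noise $g-\xi$ gives, uniformly in $y$,
\begin{equation*}
[g,y]=[g-\xi,\pi_Ly]+[g-\xi,y-\pi_Ly]\leq L\norm{g-\xi}_1+CL^{-1/10}.
\end{equation*}
With high probability $\norm{g-\xi}_1\leq C\exp(-K^2/2)$.
Taking $L=K^{20}$ and using~\eqref{eq.duality}, we get $\dist_\infty(g,\calW)\leq CK^{-2}$.
So (a) holds when $K$ is large.

\smallskip
\textit{Step 2: proof of (b).}
For each $\lambda\in\calL_\eta$, fix $y_\lambda\in\calW^2$ with $\norm{\lambda z-y_\lambda}_1\leq\eta$.
Then
\begin{equation}
\label{eq.lambda from y}
\norm{y_\lambda}_1\leq2,
\qquad
\norm{\lambda-\real(\overline zy_\lambda)}_1\leq\eta.
\end{equation}
Let $\omega$ be a noise vector on one half $\calI_j$ with $\norm{\omega}_\infty\leq1$, and let $\delta>0$.
We claim that if $\eta$ is small enough then, with high probability,
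\begin{equation}
\label{eq.uniform law}
\abs{\ip{\omega}{\lambda_j^+}}\leq\delta,\quad\forall\,\lambda\in\calL_\eta.
\end{equation}
Indeed, $\lambda^+=(\pi_L\lambda)^++(\lambda-L)^+$.
By~\eqref{eq.lambda from y} and Lemma~\ref{lem.Maurey}(a) with $\varphi_i(u)=(\real(\overline{z(i)}u)-L)^+$, the second term contributes at most $\eta+CL^{-1/10}$.
This is at most $\delta/2$ for a large fixed $L$ and small $\eta$.
For the first term, apply Lemma~\ref{lem.net} with a sufficiently small multiple of $\min\set{\delta,\delta^2/L^2}$ in place of $\delta$, and apply~\eqref{eq.Hoeffding} to $a_j^+$ for each $a\in\calN$.
This proves~\eqref{eq.uniform law}.

Since $\calL_\eta=-\calL_\eta$, the bound~\eqref{eq.uniform law} also holds with $\lambda_j$ or $\abs{\lambda_j}$ in place of $\lambda_j^+$ and $2\delta$ in place of $\delta$.
Taking $\omega$ to be either half of $(g^2-\theta\bfone)/K^2$ gives (b).
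Taking it to be either half of $(\abs{g}-\bbE\abs{g})/K$ gives, for small $\eta$,
\begin{equation}
\label{eq.lambda g}
\norm{\lambda g}_1\leq2,\quad\forall\,\lambda\in\calL_\eta.
\end{equation}

\smallskip
\textit{Step 3: a counterexample to (c) has little mass in its large entries.}
Suppose that $\lambda$ violates (c), and write $\lambda g=y'+r$ with $y'\in\calW$ and $\norm{r}_1<c_0$.
By~\eqref{eq.lambda from y} and~\eqref{eq.lambda g}, the vector $(y_\lambda,y')\in\calW^3$ has $\norm{(y_\lambda,y')}_1\leq5$.
The function
\begin{equation*}
F(u,u'):=\sgn(uu')\min\set{(\abs{u}-L_0)^+,\abs{u'}}
\end{equation*}
is $1$-Lipschitz in each of its two real variables and vanishes when $\abs{u}\leq L_0$.
Let $\chi$ be the indicator of $\set{i:\abs{\xi(i)}\geq1}$.
Entrywise we have $\chi\,(\abs{\lambda}-L_0)^+\leq\sgn(\xi)F(\lambda,\lambda g)$.
So Lemma~\ref{lem.Maurey}(a), with noise $\sgn(\xi)$, gives
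\begin{equation*}
\ip{\chi}{(\abs{\lambda}-L_0)^+}
\leq\eta+c_0+\ip{\sgn(\xi)}{F(\real(\overline zy_\lambda),y')}
\leq\eta+c_0+CL_0^{-1/10}.
\end{equation*}
The lemma is uniform in the vector, so it does not matter that $\lambda$ and $y'$ depend on $\xi$.
By~\eqref{eq.lambda from y} and the same lemma with noise $\chi-\bbE\chi$, replacing $\chi$ on the left with its mean costs at most $\eta+CL_0^{-1/10}$.
That mean exceeds $\frac14$, so $\norm{(\abs{\lambda}-L_0)^+}_1\leq C(\eta+c_0+L_0^{-1/10})$.
We fix $L_0\geq2$ so that, whenever $\eta$ and $c_0$ are below some absolute constant, with high probability every counterexample satisfies
\begin{equation}
\label{eq.small tail}
\norm{(\abs{\lambda}-L_0)^+}_1\leq\tfrac1{20}.
\end{equation}

\smallskip
\textit{Step 4: discretization.}
Let $\alpha\leq1/L_0$, $c_0\leq\alpha^2$ and $\delta_0\leq\min\set{\frac1{40},\frac\alpha K}$.
Let $\calN$ be the nonrandom set given by Lemma~\ref{lem.net} with parameters $1/\alpha$ and $\delta_0$.
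For a counterexample $\lambda$, choose $a\in\calN$ with $\norm{a-\pi_{1/\alpha}\lambda}_2\leq\delta_0$.
By~\eqref{eq.small tail},
\begin{equation}
\label{eq.net point}
\norm{a}_1\leq2,
\qquad
\dist_1(a,\bbR\bfone)\geq\tfrac9{10},
\qquad
\norm{(\abs{a}-L_0)^+}_1\leq\tfrac1{10}.
\end{equation}
Let $\calT$ be the set of $i$ with $\abs{\lambda(i)}>1/\alpha$, $\abs{r(i)}>\alpha$ or $\abs{\xi(i)}>K$.
Each condition holds for at most $\alpha n$ indices, the last one with high probability when $K$ is large.
Outside $\calT$ we have $a\xi-y'=(a-\pi_{1/\alpha}\lambda)g+r$.
Therefore
\begin{equation}
\label{eq.bad event}
\#(\calT)\leq3\alpha n,
\qquad
\dist_2(a\xi,\calW+\bbR^\calT)\leq K\delta_0+\sqrt2\alpha\leq3\alpha.
\end{equation}
It remains to show that, with high probability, no $a\in\calN$ and $\calT\subseteq\calI$ satisfy~\eqref{eq.net point} and~\eqref{eq.bad event}.

\smallskip
\textit{Step 5: a union bound.}
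Fix $a$ satisfying~\eqref{eq.net point}.
The sets $\calG_j:=\set{i\in\calI_j:\abs{a(i)}\leq2L_0}$ each have at least $n/2$ elements.
Let $u_j$ be the average of $a$ over $\calG_j$, and put
$\Delta:=n^{-2}\sum_{i\in\calG_1}\sum_{i'\in\calG_2}\abs{a(i')-a(i)}$.
By the triangle inequality,
\begin{equation*}
\norm{(a-u_2)\bfone_{\calG_1}}_1\leq2\Delta,
\qquad
\norm{(a-u_1)\bfone_{\calG_2}}_1\leq2\Delta,
\qquad
\abs{u_1-u_2}\leq4\Delta.
\end{equation*}
Outside $\calG_1\cup\calG_2$ we have $\abs{a-u_2}\leq2\abs{a}\leq4(\abs{a}-L_0)$.
Hence $\frac9{10}\leq\norm{a-u_2\bfone}_1\leq8\Delta+\frac4{10}$, and so $\Delta\geq\frac1{16}$.

We have $(a\xi)_2-\bfU(a\xi)_1=\bfZ\xi_1$, where $\bfZ(i',i):=(a(i')-a(i))\bfU(i',i)$.
The $\calG_2\times\calG_1$ submatrix of $\bfZ$ has operator norm at most $4L_0$.
Expanding the square and using Definition~\ref{def.admissible}(i), we find that its squared Frobenius norm is
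\begin{equation*}
\tfrac1n\sum_{i\in\calG_1}\sum_{i'\in\calG_2}(a(i')-a(i))^2+o(n)\geq n\Delta^2+o(n)\geq\tfrac n{300},
\end{equation*}
uniformly in $a$.
Fix $\gamma>0$ with $16L_0^2\gamma+\gamma^2<\frac1{300}$.
Then this submatrix, and therefore $\bfZ$, has at least $\gamma n$ singular values that are at least $\gamma$.

Now fix $\calT$ with $\#(\calT)\leq3\alpha n$, and require $3\alpha\leq\gamma/2$.
By~\eqref{eq.distance to graph}, the map that sends $\xi_1$ to the component of $a\xi$ orthogonal to $\calW+\bbR^\calT$ has at least $k:=\lceil\gamma n/2\rceil$ singular values that are at least $\gamma/\sqrt2$.
A chi-squared variable with $k$ degrees of freedom is less than $k/2$ with probability at most $\exp(-k/16)$.
Thus
\begin{equation*}
\bbP\bigl(\dist_2(a\xi,\calW+\bbR^\calT)^2<\tfrac{\gamma^3}8\bigr)\leq\exp(-\tfrac{\gamma n}{32}).
\end{equation*}
Choose $\alpha$ so small that $9\alpha^2<\gamma^3/8$ and there are at most $\exp(\gamma n/100)$ sets $\calT$, and take $\delta_0\leq\gamma/100$.
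A union bound over $a$ and $\calT$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.magnitudes}]
Apply Lemma~\ref{lem.third} with $\nu:=c_0^2/2000$.
Choose $g'\in\calW$ with $\norm{g'-g}_\infty\leq\nu/K$, so that $\norm{g'^2-g^2}_\infty\leq3\nu$, and choose $z'\in\calW^2$ with $\norm{z'-z}_\infty=o(1)$.

We first offset the effect of $g^2$ on the magnitudes.
Every $\lambda\in\bbR^\calI$ satisfies
\begin{equation*}
[\lambda,g^2-\theta\bfone]\leq\nu\norm{\lambda}_1+\tfrac{K^2}\eta\dist_1(\lambda z,\calW^2).
\end{equation*}
To see this, scale so that $\norm{\lambda}_1=1$, and use Lemma~\ref{lem.third}(b) if $\lambda\in\calL_\eta$ and $\norm{g^2-\theta\bfone}_\infty\leq K^2$ if not.
By~\eqref{eq.duality}, the right-hand side is the maximum of $[\lambda,\cdot\,]$ on the compact convex set of all $\real(\overline zh)+r$ with $h\in\calW^2$, $\norm{h}_\infty\leq K^2/\eta$ and $\norm{r}_\infty\leq\nu$.
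So $g^2-\theta\bfone$ belongs to this set.
With the corresponding $h$, and with $0<\sigma\leq\eta$, define
\begin{equation*}
w^0:=\bigl(z'-\tfrac{\sigma^2}2(h+\theta z'),\ \sigma g'\bigr)\in\calW^3.
\end{equation*}
Then $\abs{w^0}^2=1+\sigma^2(g'^2-\theta-\real(\overline zh))+\frac{\sigma^4}4\abs{h+\theta z}^2+o(1)$ uniformly on $\calI$, and the coefficient of $\sigma^2$ has modulus at most $4\nu$.
Fix $\sigma$ small enough in terms of $\nu$, $K$ and $\eta$, and put $s:=c_0\sigma/2$.
For large $n$,
\begin{equation}
\label{eq.approximate solution}
\norm{\,\abs{w^0}^2-\bfone}_\infty\leq5\nu\sigma^2=\tfrac{s^2}{100},
\qquad
\norm{w^0-(z,\sigma g)}_\infty\leq2\nu\sigma\leq s.
\end{equation}

Next we invert the derivative at $w^0$.
Suppose that $\norm{\lambda}_1=\dist_1(\lambda,\bbR\bfone)=1$.
If $\lambda\notin\calL_\eta$ then $\dist_1(\lambda z,\calW^2)>\eta\geq2s$, and if $\lambda\in\calL_\eta$ then $\dist_1(\sigma\lambda g,\calW)\geq2s$ by Lemma~\ref{lem.third}(c).
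In both cases~\eqref{eq.approximate solution} gives $\dist_1(\lambda w^0,\calW^3)\geq s$.
Adding a constant to $\lambda$ does not change this distance, since $w^0\in\calW^3$.
Therefore $\dist_1(\lambda w^0,\calW^3)\geq s\dist_1(\lambda,\bbR\bfone)$ for every $\lambda\in\bbR^\calI$.
If $r\in\bbR^\calI$ has $[\bfone,r]=0$, it follows that $[\lambda,r]\leq\frac1s\norm{r}_\infty\dist_1(\lambda w^0,\calW^3)$ for every $\lambda$.
By~\eqref{eq.duality} and convex separation, as above,
\begin{equation}
\label{eq.right inverse}
[\bfone,r]=0
\quad\Longrightarrow\quad
r=w^0\cdot h\ \text{ for some $h\in\calW^3$ with }\norm{h}_\infty\leq\tfrac1s\norm{r}_\infty.
\end{equation}

Put $\tau:=s^2/5000$, and let $\calS$ and $b$ be as in the statement.
We claim that any $u:\calI\to\bbR^3$ supported on $\calS$ has an \textit{extension}, meaning a member of $\calW^3$ that equals $u$ on $\calS$ and is bounded by $2\tau\norm{u}_\infty$ outside $\calS$.
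Indeed, thinness gives $\norm{y\bfone_\calS}_1\leq2\tau\norm{y\bfone_{\calI\setminus\calS}}_1$ for $y\in\calW^3$.
So the functional $y\bfone_{\calI\setminus\calS}\mapsto-[u,y]$ is well defined and has norm at most $2\tau\norm{u}_\infty$.
By the Hahn--Banach theorem it equals $[u',\cdot\,]$ for some $u'$ supported outside $\calS$ with $\norm{u'}_\infty\leq2\tau\norm{u}_\infty$.
Then $u+u'$ annihilates $\calW^3$, and so belongs to it.

Since $\norm{w^0}_\infty\leq2$ and $b\leq4$, adding an extension to $w^0$ gives $w^1\in\calW^3$ with $\abs{w^1}^2=b$ on $\calS$ and $\abs{w^1-w^0}\leq8\tau$ outside $\calS$.
Put $\varepsilon_k:=2^{1-k}s^2/50$.
We construct $w^k\in\calW^3$ for $k\geq1$ such that $r^k:=b-\abs{w^k}^2$ vanishes on $\calS$, $\norm{r^k}_\infty\leq\varepsilon_k$, and $\norm{w^{k+1}-w^k}_\infty\leq\varepsilon_k/s$.
For $k=1$ we have $\norm{r^1}_\infty\leq\frac{s^2}{100}+41\tau\leq\varepsilon_1$.

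Given $w^1,\dotsc,w^k$, we have $\abs{w^k-w^0}\leq8\tau+\frac s{25}\leq\frac s{10}$ outside $\calS$.
Also $[\bfone,r^k]=[\bfone,b]-[w^k,w^k]=0$, so~\eqref{eq.right inverse} gives $h\in\calW^3$ with $2w^0\cdot h=r^k$ and $\norm{h}_\infty\leq\varepsilon_k/(2s)$.
Subtract from $h$ an extension of $h\bfone_\calS$.
The result $h'\in\calW^3$ vanishes on $\calS$, and elsewhere $\abs{h'-h}\leq\tau\varepsilon_k/s$ and $\abs{h'}\leq\varepsilon_k/s$.
Let $w^{k+1}:=w^k+h'$.
Then $r^{k+1}$ vanishes on $\calS$, and elsewhere
\begin{equation*}
\abs{r^{k+1}}
=\bigl|2w^0\cdot(h-h')-2(w^k-w^0)\cdot h'-\abs{h'}^2\bigr|
\leq\bigl(\tfrac{4\tau}s+\tfrac15+\tfrac1{50}\bigr)\varepsilon_k
\leq\varepsilon_{k+1}.
\end{equation*}
The sequence $w^k$ converges to the desired $w$.
\end{proof}

\section{Constructions of harmonic equi-isoclinic tight fusion frames}

We now use Theorem~\ref{thm.magnitudes} to produce difference projections of ranks $0$ and $1$.

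\subsection{Preliminaries}

Identify $\bbZ_N$ with $\set{0,\dotsc,N-1}$.
A function $f$ on this set is \textit{symmetric} if $f(N-1-x)=f(x)$, and \textit{antisymmetric} if $f(N-1-x)=-f(x)$.
For integers $k$, put
\begin{equation*}
\widetilde f(k):=\tfrac1{\sqrt N}\sum_{x=0}^{N-1}f(x)\,\rme\bigl(-\tfrac{k(x+1/2)}N\bigr).
\end{equation*}
Up to phases, this is the unitary discrete Fourier transform.
If $f$ is $\bbR^d$-valued then $\abs{\widetilde f(N-k)}=\abs{\widetilde f(k)}$; moreover, $\widetilde f$ is real if $f$ is symmetric, and purely imaginary if $f$ is antisymmetric.

\begin{theorem}
\label{thm.reduction}
Let $\calZ\subsetneq\bbZ_N$, and let $v:\bbZ_N\to\bbR^3$ satisfy $\abs{v}=\bfone-\bfone_\calZ$.
Suppose that either
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $v$ is antisymmetric, or
\item $v$ is symmetric, $\calZ$ is empty and $\widetilde v(0)=0$.
\end{enumerate}
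If $\widetilde{\bfone}_\calZ(k)^2+\abs{\widetilde v(k)}^2$ is constant over $k=1,\dotsc,N-1$, then a harmonic $\EITFF(N-\#(\calZ),N,2)$ exists.
\end{theorem}

\begin{proof}
For $u\in\bbC^3$, let $\bfS(u):=\left[\begin{smallmatrix}u_3&u_1-\rmi u_2\\u_1+\rmi u_2&-u_3\end{smallmatrix}\right]$.
If $u$ is real then $\bfS(u)$ is self-adjoint and traceless, with $\bfS(u)^2=\abs{u}^2\bfI$.
So $\bfP_x:=\frac12[(1-\bfone_\calZ(x))\bfI+\bfS(v(x))]$ is zero on $\calZ$ and is a rank-one projection elsewhere.
In both cases $v$ sums to zero, which gives $\bfM_0=\frac12(N-\#(\calZ))\bfI$.
When $N\nmid k$,
\begin{equation}
\label{eq.M}
\bfM_k=\tfrac{\sqrt N}2\,\rme(\tfrac k{2N})\bigl[-\widetilde{\bfone}_\calZ(k)\bfI+\bfS(\widetilde v(k))\bigr].
\end{equation}
In case (a), $\bfone_\calZ$ is symmetric, and the bracket is $t\bfI+\rmi\bfS(u)$ with $t$ and $u$ real.
In case (b), it is $\bfS(u)$ with $u$ real.
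Either way, $\bfM_k^*\bfM_k^{}=\frac N4[\widetilde{\bfone}_\calZ(k)^2+\abs{\widetilde v(k)}^2]\bfI$, so these are difference projections.
\end{proof}

\begin{example}
\label{ex.Benoist}
For odd $N\geq3$, Benoist~\cite{Benoist24} proved that there is an odd $f:\bbZ_N\to\bbC$ such that $f$ and its unitary Fourier transform are both unimodular away from $0$.
Then $v(x):=(f(x-\frac{N-1}2),0)$ satisfies Theorem~\ref{thm.reduction}(a) with $\#(\calZ)=1$.
This gives the $\EITFF(N-1,N,2)$ noted in~\cite{FallonI26}.
When $v$ is confined to a plane in this way, there are as many equations as unknowns, which leaves no room to enlarge $\calZ$.
\end{example}

To put Theorem~\ref{thm.reduction} in the setting of Section~3, we restrict the transform to functions of one parity.
Below, $x$ denotes an element of $\calI_1$ and $k$ an element of $\calI_2$, and every weight $\kappa_i$ is $1$ unless stated otherwise.
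\begin{itemize}
\item
The \textit{sine matrix} has $n=\lfloor N/2\rfloor$, $\calI_1=\set{0,\dotsc,n-1}$, $\calI_2=\set{1,\dotsc,n}$ and
$\bfU(k,x):=\frac2{\sqrt N}\kappa_k\sin\frac{2\pi k(x+1/2)}N$,
where $\kappa_k=1/\sqrt2$ if $k=N/2$.
\item
For odd $N$, the \textit{cosine matrix} has $n=(N+1)/2$, both halves equal to copies of $\set{0,\dotsc,n-1}$, and
$\bfU(k,x):=\frac2{\sqrt N}\kappa_k\kappa_x\cos\frac{2\pi k(x+1/2)}N$,
where the weight is $1/\sqrt2$ at $x=n-1$ and at $k=0$.
\end{itemize}
Every vector on $\calI_1$ has the form $(\kappa_xv(x))_{x\in\calI_1}$ for a unique $v$ that is antisymmetric (sine case) or symmetric (cosine case).
Its image under $\bfU$ is $(\rmi\kappa_k\widetilde v(k))_{k\in\calI_2}$ or $(\kappa_k\widetilde v(k))_{k\in\calI_2}$, respectively.
So $\bfU$ is orthogonal by Parseval's identity, and each $w\in\calW^3$ yields $v:\bbZ_N\to\bbR^3$ of that parity with
\begin{equation}
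\label{eq.w to v}
\abs{w(x)}=\kappa_x\abs{v(x)}\quad\forall\,x\in\calI_1,
\qquad
\abs{w(k)}=\kappa_k\abs{\widetilde v(k)}\quad\forall\,k\in\calI_2.
\end{equation}

\begin{theorem}
\label{thm.admissible}
The sine matrices and the cosine matrices each form an admissible sequence.
\end{theorem}

The proof is a computation with chirps, which we defer to Appendix~A.

\subsection{Constructions}

The set $\calZ$ must be thin, must have a small Fourier transform, and must have a prescribed size.
A random set is thin, but the maximum of its Fourier transform is too large by a logarithmic factor.
We therefore choose our set inside a random one by means of Spencer's theorem, much as flat polynomials are obtained in~\cite{Spencer85,BalisterBMST20}.

\begin{lemma}
\label{lem.zero set}
Let $\bfU$ be the sine matrix, and let $\bfGamma(k,x):=\frac2{\sqrt N}\cos\frac{2\pi k(x+1/2)}N$ for $0\leq k\leq n$ and $x\in\calI_1$.
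For each $\tau>0$ there is $\varepsilon>0$ such that, for large $N$ and every integer $0\leq m\leq\varepsilon n$, some $\tau$-thin set $\calS\subseteq\calI_1$ has $\#(\calS)=m$ and $\norm{\bfGamma(\bfone_\calS-\frac mn\bfone)}_\infty\leq\tau$.
\end{lemma}

\begin{proof}
Let $\calT$ contain each point of $\calI_1$ independently with a small probability $\rho$, and use the noise vector $\omega:=\bfone_\calT-\rho\bfone$.
With high probability $\rho n/2\leq\#(\calT)\leq2\rho n$ and, by Lemma~\ref{lem.Maurey}(a), every $y\in\calW^3$ with $\norm{y}_1\leq1$ satisfies
\begin{equation*}
\norm{y\bfone_\calT}_1\leq2\rho L+\ip{\rho\bfone+\omega}{(\abs{y_1}-L)^+}\leq2\rho L+\rho+CL^{-1/10}.
\end{equation*}
Taking $L=\rho^{-1/2}$ shows that $\calT$ is $\tau$-thin when $\rho$ is small.
By Lemma~\ref{lem.Maurey}(b) with $\bfB=\bfGamma^\rmT$, there is also $a>0$ such that, with high probability,
\begin{equation}
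\label{eq.sampling}
\norm{y^+\bfone_\calT}_1\geq\rho\norm{y^+}_1-\tfrac\rho2
\quad\text{whenever $y=\bfGamma^\rmT f$, $\norm{f}_1\leq a$ and $\norm{y}_1\leq5$}.
\end{equation}
Fix such a $\calT$, put $\varepsilon:=\min\set{\rho/2,a\tau/4}$, and let $p:=m/n\leq\varepsilon$.

We claim that some $u:\calI_1\to[0,1]$ supported on $\calT$ has $\norm{\bfGamma(u-p\bfone)}_\infty\leq\tau/4$.
If not, convex separation gives $f$ such that $y=\bfGamma^\rmT f$ satisfies
\begin{equation*}
p\ip{\bfone}{y}>\norm{y^+\bfone_\calT}_1+\tfrac\tau4\norm{f}_1.
\end{equation*}
Then $\ip{\bfone}{y}>0$, so after scaling we have $\norm{y^+}_1=1$ and $\norm{y}_1\leq2$, and the left-hand side is at most $\varepsilon$.
This gives $\norm{f}_1<a$ and $\norm{y^+\bfone_\calT}_1<\rho/2$, contrary to~\eqref{eq.sampling}.

By~\eqref{eq.Spencer}, some $\calS'\subseteq\calT$ has $\norm{\bfGamma(\bfone_{\calS'}-u)}_\infty\leq C\sqrt{\rho\log(2/\rho)}$, which is at most $\tau/4$ if $\rho$ was chosen small enough.
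Thus $\norm{\bfGamma(\bfone_{\calS'}-p\bfone)}_\infty\leq\tau/2$, and the row $k=0$ gives $\frac2{\sqrt N}\abs{\#(\calS')-m}\leq\tau/2$.
Since $m\leq\#(\calT)$, we can add or remove $\abs{\#(\calS')-m}$ points to get $\calS\subseteq\calT$ of size $m$.
This changes each entry of $\bfGamma\bfone_{\calS'}$ by at most $\tau/2$.
\end{proof}

We come to our main result.

\begin{theorem}
\label{thm.main}
There are constants $c>0$ and $N_0$ such that, for every integer $N\geq N_0$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item a harmonic $\EITFF(D,N,2)$ exists for every even integer $D$ with $\abs{D-N}\leq cN$;
\item a harmonic $\EITFF(N,N,2)$ exists.
\end{enumerate}
In both cases the underlying group can be taken to be $\bbZ_N$.
\end{theorem}

To compare, the parameters in Theorems~4.1 and~4.2 of~\cite{FickusIJM23} are $D=N-1$ and $D=N$ with $N$ a prime power, and those in Example~\ref{ex.Benoist} are $D=N-1$ with $N$ odd.
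Those results also cover small $N$, which ours does not.
The route to (b) in~\cite{FickusIJM23,FallonI26} goes through complex symmetric conference matrices, or through an even analogue of Benoist's function.
The numerical search in~\cite{FallonI26} found no such function on $\bbZ_9$, $\bbZ_{15}$ or $\bbZ_{21}$.
Our proof needs neither object.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Theorem~\ref{thm.admissible}, we may fix $\tau\in(0,1]$ for which Theorem~\ref{thm.magnitudes} holds for both the sine and the cosine matrices.
Let $\varepsilon$ be given by Lemma~\ref{lem.zero set} for $\tau/2$, put $c:=\min\set{\varepsilon,\tau}/2$, and let $N$ be large.

For (a), Naimark complements let us assume that $(1-c)N\leq D\leq N$.
We use the sine matrix.
The integer $m:=n-D/2$ lies in $[0,\varepsilon n]$, so Lemma~\ref{lem.zero set} provides a set $\calS$ of size $m$.
Let $\calZ$ consist of $\calS$, its reflection $N-1-\calS$, and the point $(N-1)/2$ if $N$ is odd.
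Then $\#(\calZ)=N-D$.
For $1\leq k\leq n$, both $\widetilde{\bfone}_\calZ(k)-(\bfGamma\bfone_\calS)(k)$ and $(\bfGamma\bfone)(k)$ have modulus at most $N^{-1/2}$, and so $\abs{\widetilde{\bfone}_\calZ(k)}\leq\tau/2+2N^{-1/2}$.
Define
\begin{equation*}
B:=\tfrac1{N-1}\bigl[N-\tfrac{(N-D)^2}N\bigr],
\qquad
b(x):=1-\bfone_\calS(x),
\qquad
b(k):=\kappa_k^2\bigl[B-\widetilde{\bfone}_\calZ(k)^2\bigr]
\end{equation*}
for $x\in\calI_1$ and $k\in\calI_2$.
By Parseval's identity,
\begin{equation*}
2\sum_{k\in\calI_2}b(k)
=(N-1)B-\bigl[(N-D)-\tfrac{(N-D)^2}N\bigr]
=D
=2\sum_{x\in\calI_1}b(x).
\end{equation*}
Moreover, $\abs{B-\widetilde{\bfone}_\calZ(k)^2-1}\leq c^2+\tau^2/4+o(1)\leq\tau$, uniformly in $D$ and $k$.
If $N$ is even, adjoin the index $k=N/2$ to $\calS$; the set remains $\tau$-thin.
Theorem~\ref{thm.magnitudes} now gives $w\in\calW^3$ with $\abs{w}^2=b$.
By~\eqref{eq.w to v}, the corresponding antisymmetric $v$ has $\abs{v}=\bfone-\bfone_\calZ$, and it has $\widetilde{\bfone}_\calZ(k)^2+\abs{\widetilde v(k)}^2=B$ for $1\leq k\leq n$, hence for $1\leq k\leq N-1$.
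So Theorem~\ref{thm.reduction}(a) applies.

For (b), we may assume by (a) that $N$ is odd.
We use the cosine matrix.
Let $b(x):=\kappa_x^2$ on $\calI_1$.
On $\calI_2$, let $b(0):=0$ and $b(k):=\frac N{N-1}$ for $k\neq0$.
Each half of $b$ sums to $N/2$, and the two indices $x=n-1$ and $k=0$ form a $\tau$-thin set.
Theorem~\ref{thm.magnitudes} and~\eqref{eq.w to v} give a symmetric $v$ with $\abs{v}=\bfone$, $\widetilde v(0)=0$ and $\abs{\widetilde v(k)}^2=\frac N{N-1}$ for $1\leq k\leq N-1$.
So Theorem~\ref{thm.reduction}(b) applies.
\end{proof}

\section{Quaternionic and real consequences}

Hoggar's method~\cite{Hoggar77} turns a quaternionic $\ETF(d,N)$ into an $\EITFF(2d,N,2)$.
The EITFFs of Theorem~\ref{thm.main}(a) all turn out to arise in this way.

\begin{corollary}
\label{cor.quaternionic}
Let $c$ and $N_0$ be as in Theorem~\ref{thm.main}, and let $N\geq N_0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
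\item
A quaternionic $\ETF(d,N)$, that is, a tight simplex of $N$ points in $\bbH\mathrm{P}^{d-1}$, exists for every integer $d$ with $\abs{2d-N}\leq cN$.
\item
A real $\EITFF(4d,N,4)$ exists for each such $d$, and so does a real $\EITFF(2N,N,4)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrices $t\bfI+\rmi\bfS(u)$ with $t\in\bbR$ and $u\in\bbR^3$ form a copy of $\bbH$ in which conjugation is the adjoint.
In the setting of Theorem~\ref{thm.reduction}(a) with $N-\#(\calZ)=2d$, replace $\bfPhi_k$ with $\rme(\frac k{2N})\bfPhi_k$ for $k=0,\dotsc,N-1$.
By~\eqref{eq.cross Gram} and~\eqref{eq.M}, every $\bfPhi_{k_1}^*\bfPhi_{k_2}^{}$ then lies in this copy of $\bbH$.
These blocks form a self-adjoint $\bfG\in\bbH^{N\times N}$ with unit diagonal, off-diagonal entries of equal modulus, and $\bfG^2=\frac Nd\bfG$.
Thus $\bfG$ is the Gram matrix of a quaternionic $\ETF(d,N)$, and $\frac N{N-d}(\bfI-\frac dN\bfG)$ is that of a quaternionic $\ETF(N-d,N)$.
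So (a) follows from the proof of Theorem~\ref{thm.main}(a).
For (b), regard each complex plane in Theorem~\ref{thm.main} as a real subspace of dimension $4$, as in~\cite{Hoggar77}.
\end{proof}

Applied to Example~\ref{ex.Benoist}, the same argument shows that Benoist's theorem yields a quaternionic $\ETF(\frac{N-1}2,N)$ for every odd $N\geq3$, which answers a question in~\cite[Section~4]{FickusIJM23}.

\begin{remark}
Our proof gives no closed form for these frames, and we have not computed $c$ or $N_0$; the value of $c$ that it provides is very small.
The parameter count of~\cite{CohnKM16} predicts quaternionic $\ETF(d,N)$ for large $d$ whenever $N/d$ lies between $4-2\sqrt2$ and $4+2\sqrt2$.
Corollary~\ref{cor.quaternionic} confirms this on a fixed neighborhood of $N/d=2$, and we leave the rest of that range open.
We also leave open the existence of $\EITFF(D,N,2)$ with odd $D\neq N$.
\end{remark}

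\appendix

\section{Proof of Theorem~\ref{thm.admissible}}

\begin{proof}[Proof of Theorem~\ref{thm.admissible}]
Let $\bfU$ be the sine or the cosine matrix.
We check the three conditions of Definition~\ref{def.admissible}, writing $t:=x+\frac12$ throughout.

\smallskip
(i) The entries of $\bfU$ have modulus at most $2/\sqrt N\leq2/\sqrt n$.
Outside at most one row and one column, which contribute $O(N^{-1/2})$ to the operator norm, we have $\bfU(k,x)^2=\frac2N\pm\frac2N\cos\frac{4\pi kt}N$.
The $N\times N$ matrix $(\rme(2kt/N))_{k,x}$ has operator norm at most $\sqrt{2N}$, since its columns are characters of $\bbZ_N$ and each occurs at most twice.
As $\abs{2n-N}\leq1$, we get $\norm{\bfU\circ\bfU-\frac1n\bfJ}_\op=O(N^{-1/2})$.

\smallskip
(ii) We taper a chirp and then round it at random, following the approach of K\"orner~\cite{Korner80} and Kahane~\cite{Kahane80} to flat polynomials.
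Let $A:\bbR\to[0,1]$ be the continuous function that vanishes outside $(0,\frac12)$, equals $1$ on $[N^{-1/4},\frac12-N^{-1/4}]$, and is linear on the two remaining intervals.
Expand it on $[0,1]$ as
\begin{equation*}
A(u)=\sum_{\ell\in\bbZ+\frac{N-1}2}c_\ell\,\rme(\ell u).
\end{equation*}
Two integrations by parts give $\abs{c_\ell}\leq CN^{1/4}/\ell^2$ for $\ell\neq0$.
A shift of $u$ by $1$ changes the series by at most a sign, so the expansion also holds on $[-\frac12,0]$, where both sides vanish.

The function $u\mapsto\rme(\frac{u^2}{2N})$ has period $N$ on $\bbZ+\frac N2$.
Hence $G:=N^{-1/2}\sum_{x=0}^{N-1}\rme(\frac{(t+\ell)^2}{2N})$ does not depend on $\ell\in\bbZ+\frac{N-1}2$.
For fixed $\ell$, the unimodular summand has a transform of constant modulus $\abs{G}$, so $\abs{G}=1$ by Parseval's identity.
Let $f(x):=A(\frac tN)\rme(\frac{t^2}{2N})$.
For integers $\abs{k}\leq N/2$, completing the square gives
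\begin{equation*}
\widetilde f(k)
=G\sum_\ell c_\ell\,\rme\bigl(-\tfrac{(\ell-k)^2}{2N}\bigr)
=G\,\rme(-\tfrac{k^2}{2N})A(\tfrac kN)+O(N^{-1/4}),
\end{equation*}
because $\sum_\ell\abs{c_\ell}\abs{\rme(-\frac{\ell^2}{2N})-1}\leq CN^{1/4}\sum_{\ell\neq0}\min\set{\ell^{-2},N^{-1}}=O(N^{-1/4})$.

Since $f$ vanishes for $t\geq N/2$, applying $\bfU$ to its restriction to $\calI_1$ gives $\rmi\kappa_k[\widetilde f(k)-\widetilde f(-k)]$ in the sine case and $\kappa_k[\widetilde f(k)+\widetilde f(-k)]$ in the cosine case.
Let $\zeta$ be $\rmi G$ or $G$, respectively, and define vectors $q$ and $a$ on $\calI$ by
\begin{equation*}
q(x):=\rme(\tfrac{t^2}{2N}),
\quad
a(x):=A(\tfrac tN),
\qquad
q(k):=\zeta\,\rme(-\tfrac{k^2}{2N}),
\quad
a(k):=\kappa_kA(\tfrac kN).
\end{equation*}
We have shown that $\dist_\infty(aq,\calW^2)=O(N^{-1/4})$.
The entries of $a$ lie in $[0,1]$, and all but $O(N^{3/4})$ of them equal $1$.
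Let $\epsilon$ be a vector of independent signs with mean $a$, and put $r:=(\epsilon-a)q$.
By Hoeffding's inequality and a union bound, for some choice of $\epsilon$ both $\norm{\bfU r_1}_\infty$ and $\norm{\bfU^\rmT r_2}_\infty$ are $O(N^{-1/8}\sqrt{\log N})$.
Then $r$ is within $o(1)$ of the member of $\calW^2$ whose halves are $r_1+\bfU^\rmT r_2$ and $\bfU r_1+r_2$.
So the unimodular vector $z:=\epsilon q=aq+r$ satisfies (ii).

\smallskip
(iii) Let $\bfD_1$ and $\bfD_2$ be the diagonal matrices with diagonals $z_1$ and $z_2$, and consider the unitary $\bfV:=\bfD_2^{-1}\bfU\bfD_1^{}$.
We first show that the eigenvalues of $\bfV^\rmT\bfV$ become equidistributed on the unit circle.
This matrix is similar to $\bfK:=\bfD_1^2\bfU^\rmT\bfD_2^{-2}\bfU$, in which the signs $\epsilon$ no longer appear.

On $\bbC^{\bbZ_N}$, let $\bfQ_1$ multiply $f(x)$ by $\rme(\frac{x(x+1)}N)$, let $\bfQ_2$ multiply $\widetilde f(k)$ by $\rme(\frac{k^2}N)$, and let $(\bfR f)(x):=f(-1-x)$.
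Both $\bfQ_1$ and $\bfQ_2$ commute with $\bfR$.
Up to a unimodular scalar, $\bfK$ represents the restriction of $\bfQ:=\bfQ_1\bfQ_2$ to the antisymmetric or the symmetric functions.
So for each integer $p\geq1$,
\begin{equation*}
\abs{\Tr(\bfK^p)}\leq\tfrac12\abs{\Tr(\bfQ^p)}+\tfrac12\abs{\Tr(\bfR\bfQ^p)}.
\end{equation*}
We bound these traces by a standard argument for the Weil representation~\cite{Howe73}.
The operators $(\bfT_{j,\ell}f)(x):=\rme(\frac{\ell x}N)f(x-j)$, with $(j,\ell)\in\bbZ_N^2$, form a basis for all operators on $\bbC^{\bbZ_N}$.
Conjugation by $\bfQ_1$, $\bfQ_2$ and $\bfR$ permutes this basis up to phases, sending $(j,\ell)$ to $(j,\ell+2j)$, $(j-2\ell,\ell)$ and $(-j,-\ell)$, respectively.
Hence conjugation by $\bfQ^p$ or $\bfR\bfQ^p$ acts on the indices by one of the two matrices
\begin{equation*}
\pm\left[\begin{array}{cc}1-2p&2p\\-2p&1+2p\end{array}\right].
\end{equation*}
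Each has at most $2pN$ fixed points in $\bbZ_N^2$, since at a fixed point $j$ determines $2p\ell$.
Conjugation by a unitary $\bfX$ has trace $\abs{\Tr(\bfX)}^2$, and so $\abs{\Tr(\bfK^p)}\leq\sqrt{2pN}=o(n)$.
Equidistribution now follows from Weyl's criterion.

Since $2\rmi\imag(\bfV)=\overline{\bfV}(\bfV^\rmT\bfV-\bfI)$, the singular values of the real matrix $\imag(\bfV)$ are the numbers $\frac12\abs{\mu-1}$, where $\mu$ runs over the eigenvalues of $\bfV^\rmT\bfV$.
Given $\alpha>0$, there is thus $\beta'\in(0,1]$ such that, for large $n$, at most $\alpha n$ of them are less than $\beta'$.
Let $\lambda\in\bbR^\calI$ have $\lambda_1$ orthogonal to the corresponding right singular vectors.
Taking imaginary parts gives $\norm{\bfV\lambda_1-\lambda_2}_2\geq\beta'\norm{\lambda_1}_2$.
Therefore, by~\eqref{eq.distance to graph},
\begin{equation*}
\norm{\lambda}_2
\leq2\norm{\lambda_1}_2+\norm{\bfV\lambda_1-\lambda_2}_2
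\leq\tfrac3{\beta'}\norm{\bfV\lambda_1-\lambda_2}_2
=\tfrac{3\sqrt2}{\beta'}\dist_2(\lambda z,\calW^2).
\end{equation*}
So (iii) holds with $\beta=\beta'/5$.
\end{proof}

\end{document}
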